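\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[textheight=630pt, textwidth=468pt, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\abrac}[1]{\langle #1\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\mean}{\mathbb{E}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the error bound for\\ masked Toeplitz covariance estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Toeplitz covariance matrix can be estimated from few observations by averaging the sample covariance matrix along its diagonals and applying a mask. Kabanava and Rauhut bounded the spectral norm error of this estimator for all distributions with the convex concentration property. Their proof rests on Adamczak's Hanson--Wright inequality for vectors with dependent entries. We prove their theorem in full, with explicit constants, directly from the definition of convex concentration. The main step is to write a positive semidefinite quadratic form as $g+h^2$, where $g$ and $h$ are convex Lipschitz functions and $h$ vanishes with probability at least $1/2$. This identity replaces the truncation and quantile arguments behind Adamczak's inequality. The bounds in probability and in expectation then follow from one exponential moment.
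\end{abstract}

\section{Introduction}

\subsection{Masked estimators of Toeplitz covariance matrices}

Suppose that we observe independent copies $X_1,\ldots,X_n$ of a centered random vector $X\in\RR^p$ and wish to recover $\Sigma=\mean XX^T$ in the spectral norm $\norm{\cdot}$. When $n$ is much smaller than $p$, the sample covariance matrix $\hat\Sigma_n=\frac1n\sum_iX_iX_i^T$ has to be regularized. Levina and Vershynin \cite{LV} studied the entrywise product $M\cdot\hat\Sigma_n$ with a fixed symmetric matrix $M$, called a mask.

For stationary signals, $\Sigma$ is Toeplitz, that is, $\Sigma_{j\ell}=\sigma_{\abs{j-\ell}}$. Each observation then contains $p-r$ products with mean $\sigma_r$. Writing $X_{i,j}$ for the $j$th entry of $X_i$, we set
\begin{equation}\label{eq:estimator}
\tilde\sigma_r=\frac{1}{n(p-r)}\sum_{i=1}^n\sum_{j=1}^{p-r}X_{i,j}X_{i,j+r},\qquad 0\leq r<p,
\end{equation}
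and $(\tilde\Sigma_n)_{j\ell}=\tilde\sigma_{\abs{j-\ell}}$. Given a Toeplitz mask $M_{j\ell}=\omega_{\abs{j-\ell}}$, the error of $M\cdot\tilde\Sigma_n$ is the sum of the deterministic bias $M\cdot\Sigma-\Sigma$ and the random part $M\cdot\tilde\Sigma_n-M\cdot\Sigma$. The latter is the subject of this note.

\subsection{Known error bounds and their proof}

For Gaussian observations with bounded spectral density and a banding or tapering mask of width $m\leq p/2$, Cai, Ren and Zhou \cite{CRZ} showed that the random part has norm of order at most $\sqrt{m\log(np)/(np)}$. Kabanava and Rauhut \cite{KR} extended this to all Toeplitz masks and to all distributions with the convex concentration property, which is recalled in Definition~\ref{def:ccp}. See \cite{MYDRC} for a survey.

The proof in \cite{KR} is the only earlier one that we know of in this generality. It bounds the norm by the supremum of a spectral density function and passes to a grid by a sampling inequality for trigonometric polynomials. At each grid point the density is an average of quadratic forms. Their tails are controlled by Adamczak's Hanson--Wright inequality \cite{Adamczak}, and their sum by the theory of sub-gamma variables.

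Most of the difficulty lies in Adamczak's theorem, which removed logarithmic factors from an estimate of Vu and Wang \cite{VuWang}. For each deviation level, he replaces the quadratic form by a convex Lipschitz function that agrees with it outside an exceptional event. The mean of this function changes with the level, and three lemmas on quantiles and medians lead back to the mean of the form. Elementary proofs of the classical Hanson--Wright inequality, such as \cite{RV,Ziemann}, do not apply here because they require independent entries.

\subsection{Our contribution}

We give a short, self-contained proof of the main result of \cite{KR}. It is stated in terms of the weighted norms
\[
\norm{\omega}_{1,*}=\sum_{r=0}^{p-1}\frac{\abs{\omega_r}}{p-r},\qquad
\norm{\omega}_{2,*}=\brac{\sum_{r=0}^{p-1}\frac{\omega_r^2}{p-r}}^{1/2}.
\]

\begin{theorem}\label{th:main}
Assume that $X\in\RR^p$ is centered, has a Toeplitz covariance matrix $\Sigma$, and has the convex concentration property with constant $K$. Let $M$ be a symmetric Toeplitz mask with first row $\omega\neq0$. Then, for all $t>0$,
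\begin{equation}\label{eq:prob}
\PP\brac{\norm{M\cdot\tilde\Sigma_n-M\cdot\Sigma}\geq120K^2\brac{\norm{\omega}_{2,*}\sqrt{\frac tn}+\norm{\omega}_{1,*}\frac tn}}\leq2pe^{-t}.
\end{equation}
Moreover,
\begin{equation}\label{eq:mean}
\mean\norm{M\cdot\tilde\Sigma_n-M\cdot\Sigma}\leq120K^2\brac{\norm{\omega}_{2,*}\sqrt{\frac{\log(2p)}{n}}+\norm{\omega}_{1,*}\frac{\log(2p)}{n}}.
\end{equation}
\end{theorem}

This is \cite[Theorem 3]{KR} with explicit constants, which we have not optimized. There, \eqref{eq:mean} is written with $\log p$. This presupposes $p\geq2$, in which case $\log(2p)\leq2\log p$. For $\omega=0$ the error vanishes.

The probabilistic part of the proof is the following exponential moment form of Adamczak's inequality, where $\norm{\cdot}_F$ is the Frobenius norm.

\begin{theorem}\label{th:quadratic}
Assume that $X\in\RR^p$ is centered and has the convex concentration property with constant $K$. If $A\in\RR^{p\times p}$ is symmetric and $32K^2\norm{A}\abs{\lambda}\leq1$, then
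\[
\mean\exp\big(\lambda(\abrac{AX,X}-\mean\abrac{AX,X})\big)\leq\exp\big(1536\,K^4\norm{A}_F^2\lambda^2\big).
\]
\end{theorem}

Our simplification consists in deriving Theorem~\ref{th:quadratic} from an identity.

\begin{lemma}\label{lem:split}
Let $A\in\RR^{p\times p}$ be symmetric positive semidefinite and let $R>0$. Then
\begin{equation}\label{eq:split}
\abrac{Ax,x}=g(x)+h(x)^2\qquad\text{for all }x\in\RR^p,
\end{equation}
where $g$ is convex and $2R$-Lipschitz, $h\geq0$ is convex and $\norm{A}^{1/2}$-Lipschitz, and $h(x)=0$ whenever $\norm{Ax}_2\leq R$.
\end{lemma}

The function $g$ is the envelope of tangent planes used by Adamczak \cite{Adamczak}, whom we also follow in separating the positive and negative parts of a matrix. He lets $R$ grow with the deviation level and discards the event $\norm{AX}_2>R$. We fix one radius and keep the remainder, observing that its square root is again convex and Lipschitz. The hypothesis on $X$ therefore applies to both $g$ and $h$. There is no exceptional event, and the centering does not depend on the deviation level.

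The other ingredients are known. The computation behind \eqref{eq:split} is Asplund's observation that a squared Euclidean norm minus a squared distance function is convex \cite{Asplund}. Expanding a quadratic form around a large set on which its gradient is bounded is familiar from Gaussian chaos \cite[Section 3.2]{LT}. The limiting case $g=0$, $h(x)=\norm{A^{1/2}x}_2$ is used, for instance, in \cite{LC}; on its own it gives $(\norm{A}\tr A)^{1/2}$ in place of $\norm{A}_F$. The quadratic forms to which we apply Theorem~\ref{th:quadratic} are those of \cite{KR}. We reach them by the standard circulant embedding, which makes the sampling inequality unnecessary. This embedding is used for a similar norm bound in \cite{CCG}, and to construct positive semidefinite estimators in \cite{CRZ,KR}. Everything we need is proved below.

\section{Preliminaries}

\subsection{Convex concentration and sub-Gaussian variables}

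We call a real random variable $\xi$, centered or not, \emph{$L$-sub-Gaussian} if $\PP(\abs{\xi}\geq s)\leq2e^{-s^2/L^2}$ for all $s>0$.

\begin{definition}\label{def:ccp}
A random vector $X\in\RR^p$ has the \emph{convex concentration property} with constant $K>0$ if, whenever $\phi:\RR^p\to\RR$ is convex and $1$-Lipschitz, $\phi(X)$ is integrable and $\phi(X)-\mean\phi(X)$ is $K$-sub-Gaussian.
\end{definition}

By scaling, $\phi(X)-\mean\phi(X)$ is $KL$-sub-Gaussian if $\phi$ is convex and $L$-Lipschitz. We recall three standard estimates for an $L$-sub-Gaussian variable $\xi$. For integers $q\geq1$,
\begin{equation}\label{eq:moments}
\mean\xi^{2q}\leq\int_0^\infty qu^{q-1}\,2e^{-u/L^2}\,du=2\,q!\,L^{2q}.
\end{equation}
Inserting this in the power series of $\cosh$ and using $(2q)!\geq2(q!)^2$, we obtain
\begin{align}
\mean\cosh(\mu\xi)&\leq1+\sum_{q\geq1}\frac{(\mu L)^{2q}}{q!}=e^{\mu^2L^2}&&\text{for all }\mu\in\RR,\label{eq:cosh1}\\
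\mean\cosh(\mu\xi^2)&\leq1+2\sum_{q\geq1}(\mu L^2)^{2q}\leq e^{3\mu^2L^4}&&\text{if }\abs{\mu}L^2\leq1/2.\label{eq:cosh2}
\end{align}

\subsection{The norm of a Toeplitz matrix}

Let $T\in\RR^{p\times p}$ have entries $T_{j\ell}=\tau_{\abs{j-\ell}}$, and let $f_T(x)=\sum_{\abs{r}<p}\tau_{\abs{r}}\cos(rx)$ be its spectral density function. Put $N=2p-1$ and $x_k=2\pi k/N$. Fourier inversion modulo $N$ gives
\[
T_{j\ell}=\frac1N\sum_{\abs{k}<p}f_T(x_k)\,e^{\ii(j-\ell)x_k}.
\]
Thus $T=U^*DU$, where $D$ is diagonal with entries $f_T(x_k)$, and the $N\times p$ matrix with entries $U_{kj}=N^{-1/2}e^{-\ii jx_k}$ satisfies $U^*U=\Id$. As $f_T$ is even, it follows that
\begin{equation}\label{eq:toeplitz}
\norm{T}\leq\max_{0\leq k<p}\abs{f_T(x_k)}\leq2\sum_{r=0}^{p-1}\abs{\tau_r}.
\end{equation}

\section{Proof of main results}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $B=\{y\in\RR^p:\norm{Ay}_2\leq R\}$ and define
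\[
g(x)=\sup_{y\in B}\big(2\abrac{Ay,x}-\abrac{Ay,y}\big),\qquad h(x)=\inf_{y\in B}\norm{A^{1/2}(x-y)}_2.
\]
The expression under the supremum equals $\abrac{Ax,x}-\norm{A^{1/2}(x-y)}_2^2$, which proves \eqref{eq:split}. It is also affine in $x$, with gradient of norm at most $2R$, so $g$ is convex and $2R$-Lipschitz. Finally, $h(x)$ is the distance from $A^{1/2}x$ to the nonempty convex set $A^{1/2}B$. Hence $h$ is convex, is $\norm{A}^{1/2}$-Lipschitz, and vanishes on $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:quadratic}]
We may assume $A\neq0$ and, after replacing $X$ by $X/K$ and $\lambda$ by $K^2\lambda$, that $K=1$. Put $a=\norm{A}_F$ and $b=\norm{A}\leq a$. By the spectral theorem, $A=A_+-A_-$ with positive semidefinite $A_\pm$ satisfying $\norm{A_\pm}_F\leq a$ and $\norm{A_\pm}\leq b$. Let $g_\pm,h_\pm$ be given by Lemma~\ref{lem:split} for $A_\pm$ and $R=2a$, and set
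\[
G_\pm=g_\pm(X)-\mean g_\pm(X),\qquad H_\pm=h_\pm(X).
\]
By \eqref{eq:split}, $\abrac{AX,X}$ differs by a constant from
\[
Y=G_++H_+^2-G_--H_-^2.
\]

By convex concentration, $G_\pm$ is $4a$-sub-Gaussian. We claim that $H=H_\pm$ is $2\sqrt b$-sub-Gaussian. Each entry of $A_\pm X$ is a centered linear function of $X$, so \eqref{eq:moments} with $q=1$, summed over the rows, gives $\mean\norm{A_\pm X}_2^2\leq2a^2=R^2/2$. By Markov's inequality, $\PP(H=0)\geq1/2$. For $s>0$, at least one of the events $\{H=0\}$ and $\{H\geq s\}$ is contained in $\{\abs{H-\mean H}\geq s/2\}$. Since $\PP(H\geq s)\leq1/2\leq\PP(H=0)$, in both cases
\[
\PP(H\geq s)\leq\PP(\abs{H-\mean H}\geq s/2)\leq2e^{-s^2/(4b)},
\]
as claimed.

Now let $32b\abs{\lambda}\leq1$. Since $\cosh$ is even and convex, \eqref{eq:cosh1} and \eqref{eq:cosh2} with $\mu=4\lambda$ yield
\begin{align*}
\mean\cosh(\lambda Y)&\leq\frac14\sum_\pm\big(\mean\cosh(4\lambda G_\pm)+\mean\cosh(4\lambda H_\pm^2)\big)\\
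&\leq\frac12\big(e^{256a^2\lambda^2}+e^{768b^2\lambda^2}\big)\leq e^{768a^2\lambda^2}.
\end{align*}
By Jensen's inequality and the arithmetic--geometric mean inequality,
\[
\mean e^{\lambda(Y-\mean Y)}\leq\mean e^{\lambda Y}\,\mean e^{-\lambda Y}\leq\big(\mean\cosh(\lambda Y)\big)^2\leq e^{1536a^2\lambda^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The matrix $T=M\cdot\tilde\Sigma_n-M\cdot\Sigma$ is symmetric Toeplitz with $\tau_r=\omega_r(\tilde\sigma_r-\mean\tilde\sigma_r)$. For $0\leq k<p$, let $A_k$ be the symmetric Toeplitz matrix with first row $\big(\omega_r\cos(rx_k)/(p-r)\big)_{r=0}^{p-1}$. Grouping the terms of $\abrac{A_kX_i,X_i}$ by diagonals and comparing with \eqref{eq:estimator}, we find
\[
nf_T(x_k)=\sum_{i=1}^n\big(\abrac{A_kX_i,X_i}-\mean\abrac{A_kX_i,X_i}\big).
\]
The $r$th diagonal has $p-\abs{r}$ entries, so $\norm{A_k}_F^2\leq2\norm{\omega}_{2,*}^2$. By \eqref{eq:toeplitz}, $\norm{A_k}\leq2\norm{\omega}_{1,*}$. Put $v=60K^2\norm{\omega}_{2,*}$ and $c=64K^2\norm{\omega}_{1,*}$. For $0<\lambda\leq1/c$, we conclude from \eqref{eq:toeplitz}, the independence of the observations and Theorem~\ref{th:quadratic} that
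\[
\mean e^{\lambda n\norm{T}}\leq\sum_{k=0}^{p-1}\big(\mean e^{\lambda nf_T(x_k)}+\mean e^{-\lambda nf_T(x_k)}\big)\leq2p\,e^{nv^2\lambda^2}.
\]
Given $t>0$, choose $\lambda=(v\sqrt{n/t}+c)^{-1}$ and $\delta=2v\sqrt{t/n}+ct/n$. Then $v^2\lambda+t/(n\lambda)\leq\delta$, and therefore
\[
\mean e^{\lambda n(\norm{T}-\delta)}\leq2pe^{-t}.
\]
Markov's inequality gives $\PP(\norm{T}\geq\delta)\leq2pe^{-t}$, which implies \eqref{eq:prob}. For $t=\log(2p)$ the right-hand side equals $1$, so Jensen's inequality gives $\mean\norm{T}\leq\delta$, which implies \eqref{eq:mean}.
\end{proof}

\end{document}
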